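\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,xcolor,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Surfaces and Critical Exponents in Higher-Dimensional Hitomezashi Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{hitomezashi pattern} in $\mathbb R^d$ is made by drawing one of two complementary checkerboards on each grid hyperplane. The drawn facets join up to form \emph{hitomezashi surfaces}. For $d=2$, the random pattern is known as corner percolation, and Pete showed that its critical exponents are $(5-\sqrt{17})/4$ and $(1+\sqrt{17})/4$. We find the critical exponents in every dimension. The surface through a given facet has diameter greater than $n$ with probability of order $n^{-\gamma_d}$, and large surfaces have fractal dimension $d-\frac12-\gamma_d$, where $\gamma_d$ is the root of an explicit elementary equation. For every $d\geq3$, this exponent is transcendental. The proofs rest on an exact identity for the distribution of the common height of the $d$ Dyck paths that encode a surface.
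\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Japanese embroidery style called \emph{hitomezashi}, a thread runs alternately over and under the cloth along each line of a square grid. The only freedom is one binary choice per line, yet the visible stitches form nested loops of great complexity. When the choices are made by fair coins, the result is T\'oth's \emph{corner percolation} model. Pete \cite{Pete} proved that in this model the loop through the origin has diameter greater than $n$ with probability $n^{-\gamma+o(1)}$ and that a typical loop of diameter $n$ has expected length $n^{\delta+o(1)}$, where
\[\gamma=\frac{5-\sqrt{17}}4\qquad\text{and}\qquad\delta=\frac{1+\sqrt{17}}4.\]
Defant and Kravitz \cite{DK} connected this work with the embroidery, found congruences for the lengths and areas of loops, and computed the density of regions. Later articles treat other stitching rules \cite{DKT}, the torus \cite{RZ}, and biased coins \cite{MMS}, all in two dimensions.

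At the end of their article, Defant and Kravitz propose a three-dimensional model in which surfaces replace loops, and they ask for a connection with triples of Dyck paths. Our goal is to make this connection and then use it to determine the critical exponents of the model, in three dimensions and in all higher ones.

Here is the construction. Fix $d\geq2$. We identify $x\in\ZZ^d$ with the \dfn{cell} $x+[0,1]^d$. The $(d-1)$-dimensional faces of cells are \dfn{facets}, and the $(d-2)$-dimensional faces are \dfn{ridges}. Give the grid hyperplane on which the $i$-th coordinate equals $k$ a label $\epsilon_{i,k}\in\{0,1\}$. Draw the facet between the cells $x-e_i$ and $x$ if and only if
\[\sum_{j\neq i}x_j\equiv\epsilon_{i,x_i}\pmod2.\]
This puts a checkerboard on each hyperplane, and we call the result a \dfn{hitomezashi pattern}. Every ridge lies in exactly two drawn facets. By gluing drawn facets along ridges, we obtain the \dfn{hitomezashi surfaces}. (Two surfaces may touch along faces of smaller dimension; we do not glue them there.) The undrawn facets form the \dfn{dual} pattern. We count its surfaces too, so that every facet belongs to exactly one surface. The \dfn{area} of a surface is its number of facets, and its \dfn{diameter} is the longest side of its bounding box.

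Choose the labels independently and uniformly at random. Let $f_0$ be the facet between the cells $0$ and $e_1$, and let $\Sigma_0$ be the surface containing $f_0$. By symmetry, the law of $\Sigma_0$ does not change if we condition on $f_0$ being drawn. Write $(s)_j=s(s+1)\cdots(s+j-1)$, and define the polynomial $P_d$ by
\[P_d(s)=\sum_{j=0}^{2d}c_j\,(s)_j,\qquad\text{where}\qquad\left(1+z+\frac{z^2}2\right)^d=\sum_{j=0}^{2d}c_jz^j.\]
Throughout, the constants implicit in $O(\cdot)$, $\lesssim$, and $\asymp$ depend only on $d$.

\begin{theorem}\label{thm:main}
For every $d\geq2$, the equation
\begin{equation}\label{eq:theta}
P_d(-\theta)+(d-1)^\theta=0
\end{equation}
has exactly one solution $\theta_d$ in $(0,1)$. Put $\gamma_d=\theta_d/2$ and $\delta_d=d-\frac12-\gamma_d$. Almost surely all hitomezashi surfaces are finite, and for $n\geq1$ we have
\[\PP(\diam(\Sigma_0)>n)\asymp n^{-\gamma_d}\qquad\text{and}\qquad\PP(\area(\Sigma_0)>n)\asymp n^{-\gamma_d/\delta_d}.\]
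\end{theorem}

We will also see that the area of a large surface is typically comparable to its diameter raised to the power $\delta_d$ (Corollary~\ref{cor:dimension}).

\begin{example}
For $d=2$, equation \eqref{eq:theta} reads $(\theta^2-5\theta+2)(\theta^2-5\theta+4)=0$, and we recover Pete's exponents. For $d=3$, it reads
\[\theta^6-21\theta^5+163\theta^4-575\theta^3+904\theta^2-496\theta+8+2^{3+\theta}=0,\]
which gives $\gamma_3\approx0.01741$ and $\delta_3\approx2.48259$. For $d=4$, we get $\gamma_4\approx0.00090$.
\end{example}

The exponential term in \eqref{eq:theta} is invisible in the plane, where it equals $1$. In higher dimensions, it changes the arithmetic nature of the answer.

\begin{theorem}\label{thm:transcendental}
For every $d\geq3$, the exponents $\gamma_d$ and $\delta_d$ are transcendental. As $d\to\infty$, we have
\[\gamma_d\sim\frac{2^d}{e\,(2d-1)!}.\]
\end{theorem}

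The closest precedent that we know is the backbone exponent of planar Bernoulli percolation, which Nolin, Qian, Sun, and Zhuang \cite{NQSZ} computed by very different methods and showed to be transcendental.

We will show that each finite surface is encoded by $d$ Dyck paths of the same height. The \dfn{rank} of the surface is one more than this height. Let $H$ be the rank of $\Sigma_0$. The following identity is the source of all of our probabilistic results.

\begin{theorem}\label{thm:identity}
The rank $H$ is almost surely finite, and for $0<q<1$ we have
\[\EE\left[q^H\left(1+\frac{2H(1-q)+H^2(1-q)^2}{1+q}\right)^d+q^{1+(d-1)H}\right]=\frac{4q}{1+q}.\]
\end{theorem}

Comparing coefficients determines the law of $H$ recursively. For $d=3$, for instance, $\PP(H=1)=1/16$ and $\PP(H=2)=17/729$.

Following Pete, we define a \dfn{typical surface of rank $h$} by choosing $d$ Dyck paths of height $h-1$ independently, each with probability proportional to $2^{-\text{length}}$. Let $A(h)$ be its expected area.

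\begin{theorem}\label{thm:sharp}
For every $d\geq2$, there is a constant $\kappa>0$ such that, as $h\to\infty$,
\[\PP(H=h)\sim\kappa\,h^{-1-\theta_d}\qquad\text{and}\qquad A(h)\sim d\,2^{d-1}\kappa\,h^{2\delta_d}.\]
\end{theorem}

We borrow three ideas from Pete's planar work \cite{Pete}: the height function, the description of loops by excursions, and the use of nested loops on one level to obtain a recursion. He analyzes his recursion through a sixth-order differential equation. Our main new observation is that, in every dimension, the generating function of the recursion factors in a way that separates the inner surface from the outer one. The outer factor can then be discarded, and what remains is Theorem~\ref{thm:identity}.

Sections~\ref{sec:basic} and~\ref{sec:blocks} describe the structure of surfaces. We prove Theorem~\ref{thm:identity} in Section~\ref{sec:counting}. In Section~\ref{sec:exponent}, we study equation \eqref{eq:theta} and prove Theorem~\ref{thm:transcendental}. Sections~\ref{sec:ranks} and~\ref{sec:sizes} contain the proofs of Theorems~\ref{thm:sharp} and~\ref{thm:main}, and Section~\ref{sec:open} lists some open problems. We usually drop the subscript $d$ from $P,\theta,\gamma,\delta$.

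\section{Levels and basic properties}\label{sec:basic}

Define $X_1,\ldots,X_d\colon\ZZ\to\ZZ$ by $X_i(0)=0$ and $X_i(k)-X_i(k-1)=(-1)^{\epsilon_{i,k}+k+1}$. In the random model, these are independent two-sided simple random walks. The \dfn{height function} is
\[S(x)=X_1(x_1)+\cdots+X_d(x_d).\]
On the two cells of a facet, $S$ takes values $\ell$ and $\ell+1$ for some integer $\ell$. We call $\ell$ the \dfn{level} of the facet, and we call the two cells its \dfn{lower} and \dfn{upper} cells, respectively.

Since $S(x)\equiv\sum_jx_j\pmod2$, the level of the facet between $x-e_i$ and $x$ is congruent to $\epsilon_{i,x_i}+\sum_{j\ne i}x_j$ modulo $2$. So the drawn facets are those of even level. Flipping all labels replaces $S$ with $-S$. This preserves the surfaces and changes the level $\ell$ to $-\ell-1$.

Paths and components of cells always refer to the nearest-neighbor graph on $\ZZ^d$.

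\begin{lemma}\label{lem:basic}
All facets of a surface $\Sigma$ have the same level $\ell$, and their upper cells lie in a single component of $\{S>\ell\}$. If $\Sigma$ is finite, then there is a finite set $I(\Sigma)$ of cells such that $\Sigma$ consists of the facets between $I(\Sigma)$ and its complement. Moreover, $I(\Sigma)$ contains either all upper cells of $\Sigma$ or all lower cells of $\Sigma$.
\end{lemma}

\begin{proof}
In cyclic order, the four cells around a ridge have heights $s,s+1,s+2,s+1$ for some $s$. The two facets of level $s$ are glued. They share their lower cell, and their upper cells are joined through the cell of height $s+2$. The two facets of level $s+1$ are also glued, and they share their upper cell. This proves the first statement.

Each ridge lies in $0$ or $2$ facets of $\Sigma$. Since squares generate the cycle space of $\ZZ^d$, every closed path of cells crosses $\Sigma$ an even number of times. We can therefore $2$-color the cells so that the color changes exactly across $\Sigma$. If $\Sigma$ is finite, then all distant cells have the same color because $d\geq2$; let $I(\Sigma)$ be the other color class. Two glued facets share an upper cell or a lower cell, so all upper cells of $\Sigma$ have the same color.
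\end{proof}

\section{Peaks, valleys, and Dyck paths}\label{sec:blocks}

An integer interval $[a,b]$ with $b\geq a+2$ is an \dfn{up-excursion} of $X_i$ if $X_i(a)=X_i(b)<X_i(t)$ for all $a<t<b$. Its \dfn{height} is $\max_{[a,b]}X_i-X_i(a)$. A \dfn{peak of rank $h$} is a box of cells $B=\prod_i[a_i,b_i]$ such that each $[a_i,b_i]$ is an up-excursion of $X_i$ of height $h$. The \dfn{level} of this peak is $\max_BS-h$, and its \dfn{interior} is $B^\circ=\prod_i[a_i+1,b_i-1]$. A \dfn{valley of rank $h$} is a peak of rank $h$ for the walks $-X_1,\ldots,-X_d$, and its level is $\min_BS+h-1$. A \dfn{block} is a peak or a valley.

Deleting the first and last steps of an excursion of height $h$ leaves a Dyck path of height $h-1$. So the shape of a block is a $d$-tuple of Dyck paths of the same height.

We first match peaks with components of $\{S>\ell\}$. The use of a highest cell in the proof is in the spirit of Dalang and Walsh's analysis of Brownian bubbles \cite{DW}. Let $x^{j,t}$ denote the cell obtained from $x$ by replacing its $j$-th coordinate with $t$.

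\begin{lemma}\label{lem:components}
For each finite component $K$ of $\{S>\ell\}$, the smallest box whose interior contains $K$ is a peak of level $\ell$. Each peak $B$ of level $\ell$ arises from exactly one component $K(B)$. If $x$ maximizes $S$ on $B$, then $x^{j,t}\in K(B)$ whenever $a_j<t<b_j$.
\end{lemma}

\begin{proof}
Let $[a_j+1,b_j-1]$ be the $j$-th projection of $K$, and let $x$ maximize $S$ on $K$. We claim that $X_j(y_j)\leq X_j(x_j)$ for all $y\in K$ and all $j$. If not, take a path $x=y^0,\ldots,y^k$ in $K$ that stops at the first cell where one of these inequalities fails, say the $j$-th. The inequalities for the other coordinates hold along the whole path, so
\[S\big(x^{j,y^r_j}\big)\geq S(y^r)>\ell\qquad(0\leq r\leq k).\]
The cells $x^{j,y_j^r}$ form a path from $x$, possibly with repetitions, so they lie in $K$. The last of them is higher than $x$, which is a contradiction.

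Given the claim, the same projection of an arbitrary path in $K$ shows that $x^{j,t}\in K$ for $a_j<t<b_j$. The cells $x^{j,a_j}$ and $x^{j,b_j}$ are adjacent to $K$ but not in it, so they have height $\ell$. Hence, for each $j$, the interval $[a_j,b_j]$ is an up-excursion of height $S(x)-\ell$ with its maximum at $x_j$. The box is thus a peak of level $\ell$.

Conversely, let $B$ be a peak of level $\ell$. Then $S\leq\ell$ on $B\setminus B^\circ$. If $x$ maximizes $S$ on $B$, then $S(x^{j,t})>\ell$ for $a_j<t<b_j$. Any two maximizers are joined by segments of this form, so all maximizers lie in one component. This component lies in $B^\circ$ and gives rise to $B$. By the previous paragraph, every component giving rise to $B$ contains a maximizer, which proves uniqueness.
\end{proof}

Say that a block $B$ \dfn{encloses} a facet $f$ if $f$ has the same level as $B$ and both cells of $f$ lie in $B$. The next proposition extends \cite[Proposition~1.4]{Pete} to all dimensions.

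\begin{proposition}\label{prop:blocks}
There is a level-preserving bijection $B\mapsto\Sigma(B)$ from the blocks to the finite surfaces with the following properties.
\begin{enumerate}
\item The smallest box containing the cells of all facets of $\Sigma(B)$ is $B$. In particular, $\diam(\Sigma(B))=\max_i(b_i-a_i-1)$.
\item The surface $\Sigma(B)$ is determined by the increments of the walks inside $B$.
\item A block $B$ encloses a facet $f$ if and only if $f\in\Sigma(B')$ for some block $B'\subseteq B$ of the same level as $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a finite surface $\Sigma$ \emph{rising} if its upper cells lie in $I(\Sigma)$. We match peaks with rising surfaces. Replacing $S$ with $-S$ then matches valleys with the other finite surfaces.

Let $B$ be a peak of level $\ell$, let $K=K(B)$, and let $x$ maximize $S$ on $B$. The $d$ segments $\{x^{j,t}:a_j<t<b_j\}$ end at $2d$ facets of level $\ell$. Beyond each of these end facets lies a ray of cells that avoids $K$. Let $\Sigma(B)$ be the surface through one of the end facets. By Lemma~\ref{lem:basic}, its upper cells lie in $K$, so it is finite and none of the rays crosses it. The rays therefore lie outside $I(\Sigma(B))$, and $\Sigma(B)$ is rising.

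Now let $\Sigma$ be any rising surface of level $\ell$. The component of $\{S>\ell\}$ containing its upper cells cannot cross $\Sigma$, so it lies in $I(\Sigma)$. It is thus finite and equals $K(B)$ for a unique peak $B$. The $2d$ rays associated with $B$ lie outside $I(\Sigma)$, so $\Sigma$ contains all $2d$ end facets. Hence $\Sigma=\Sigma(B)$. This proves that we have a bijection, and it also proves (1) and (2).

For (3), suppose that a peak $B$ of level $\ell$ encloses $f$. The upper cell of $f$ lies in $B^\circ$, and hence so does its component in $\{S>\ell\}$. All cells of the surface through $f$ then lie in $B$, so by (1) this surface is $\Sigma(B')$ for some $B'\subseteq B$. Valleys are symmetric, and the converse follows from (1).
\end{proof}

The \dfn{rank} of $\Sigma(B)$ is the rank of $B$, and we give infinite surfaces rank $\infty$. When $\Sigma_0$ is finite, we write $\Sigma_0=\Sigma(B_0)$. Thus $B_0$ is the smallest block enclosing $f_0$. We put $p(h)=\PP(H=h)$.

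\section{Counting blocks}\label{sec:counting}

We will compute the expected number $u(h)$ of blocks of rank $h$ that enclose $f_0$ in two ways. Write $[q^v]$ for coefficient extraction, and put
\[V_{r,r'}(q)=\sum_{v\geq0}(v+r+1)(v+r'+1)q^v,\qquad\omega_h(q)=\frac1{(h+1)^2}-\frac q{h^2}.\]
The point of the next lemma is that $V_{r,r'}$ depends only on the given piece of the walk, while $\omega_h$ depends only on the excursion around it.

\begin{lemma}\label{lem:extend}
Condition on the increments of a simple random walk $X$ in an interval $J=[s,t]$, where $s\leq t$. Let $M=\max_JX$, $r=M-X(s)$, and $r'=M-X(t)$. Let $0\leq v<h$, and suppose that $X\geq M+v-h$ on $J$, with equality possible only at the endpoints. Then $J$ lies in at most one up-excursion of height $h$ and maximum $M+v$, and it does so with probability $[q^v]\,V_{r,r'}\,\omega_h$.
\end{lemma}

\begin{proof}
Run the walk outward from each endpoint of $J$ until it is at height $M+v-h$. This produces the only possible excursion. By gambler's ruin, the maximum on this excursion is at most $M+v$ with probability $(v+r+1)(v+r'+1)/(h+1)^2$. It is at most $M+v-1$ with probability $(v+r)(v+r')/h^2$ if $v\geq1$, and with probability $0$ if $v=0$. Now subtract.
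\end{proof}

\begin{proposition}\label{prop:recursion}
For $h\geq1$, we have $u(h)=\sum_{m=1}^hp(m)Q(m,h)$, where
\begin{align*}
u(h)&=[q^h]\,2q\,V_{0,1}V_{0,0}^{d-1}\,\omega_h^d,\\
Q(m,h)&=[q^h]\left(q^mV_{m,m}^d+q^{1+(d-1)m}V_{0,0}^d\right)\omega_h^d.
\end{align*}
\end{proposition}

\begin{proof}
In each of the three cases below, we have a box $\prod_iJ_i$, and we count the peaks of rank $h$ and of a prescribed level that contain it. Let $M_i=\max_{J_i}X_i$, and write the maximum of the $i$-th excursion of such a peak as $M_i+v_i$, with $v_i\geq0$. The level of the peak is $\sum_iM_i+\sum_iv_i-h$, so prescribing the level amounts to prescribing $\sum_iv_i$. The walks are independent, so we can multiply the probabilities from Lemma~\ref{lem:extend}.

First, take the box consisting of the two cells of $f_0$. The level of $f_0$ is $\sum_iM_i-1$, so we need $\sum_iv_i=h-1$. Lemma~\ref{lem:extend} applies with $\{r,r'\}=\{0,1\}$ for $i=1$ and with $r=r'=0$ for $i>1$. The expected number of peaks is $[q^{h-1}]V_{0,1}V_{0,0}^{d-1}\omega_h^d$. Valleys contribute the same amount, which gives the formula for $u(h)$.

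Second, take a peak of rank $m$. Its level is $\sum_iM_i-m$, so we need $\sum_iv_i=h-m$. In particular, $v_i\leq h-m$, so Lemma~\ref{lem:extend} applies with $r=r'=m$. The expected number of peaks is $[q^{h-m}]V_{m,m}^d\omega_h^d$.

Third, take a valley of rank $m$. Its level is $\sum_iM_i-dm+m-1$, so we need $\sum_iv_i=h-1-(d-1)m$. In particular, $v_i<h-m$, so Lemma~\ref{lem:extend} applies with $r=r'=0$. The expected number of peaks is $[q^{h-1-(d-1)m}]V_{0,0}^d\omega_h^d$.

The last two cases, together with the symmetry $S\mapsto-S$, show the following. Given the increments inside a block of rank $m$ of either type, the expected number of blocks of rank $h$ that contain it and share its level is $Q(m,h)$. This quantity vanishes for $m>h$.

By Proposition~\ref{prop:blocks}, no block encloses $f_0$ if $H=\infty$. Otherwise, the blocks enclosing $f_0$ are the blocks that contain $B_0$ and share its level. Moreover, for each box $B$, the event $\{B_0=B\}$ depends only on the increments inside $B$. Summing over $B$ gives $u(h)=\sum_mp(m)Q(m,h)$.
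\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Consider the formal power series
\[W=\sum_{m\geq1}p(m)\left(q^mV_{m,m}^d+q^{1+(d-1)m}V_{0,0}^d\right)-2qV_{0,1}V_{0,0}^{d-1}.\]
It has no constant term, and Proposition~\ref{prop:recursion} says that $[q^h]\,W\omega_h^d=0$ for all $h\geq1$. If $W$ had a lowest nonzero term $wq^h$, then we would have $[q^h]\,W\omega_h^d=w(h+1)^{-2d}\neq0$. So $W=0$.

The series $V_{r,r'}$ have nonnegative coefficients, so we may substitute any $q\in(0,1)$. We have
\[V_{m,m}=\frac{1+q+2m(1-q)+m^2(1-q)^2}{(1-q)^3}\qquad\text{and}\qquad V_{0,1}=\frac2{(1-q)^3}.\]
Dividing by $V_{0,0}^d$ gives the identity in the theorem, with the expectation restricted to $\{H<\infty\}$. Since $q^m\leq e^{-m(1-q)}$, the integrand is bounded uniformly in $q$ and $H$. It tends to $2$ as $q\to1$, and so does the right-hand side. Hence $\PP(H<\infty)=1$.
\end{proof}

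There are only countably many facets, so almost surely every surface is finite.

\section{The exponent}\label{sec:exponent}

Put $F(z)=1+z+z^2/2$, and define
\[g(z)=e^{-z}F(z)^d+e^{-(d-1)z},\qquad\psi(z)=g(z)-2.\]
Since $F(z)=e^z+O(z^3)$, we have $\psi(z)=(d-1)^2z^2+O(z^3)$ near $0$. For $\re s>0$, the Mellin transform of $g$ is
\[G(s)=\int_0^\infty z^{s-1}g(z)\,dz=\Gamma(s)D(s),\qquad\text{where}\quad D(s)=P(s)+(d-1)^{-s}.\]
This is positive for real $s>0$. Splitting the integral at $z=1$ shows that $G$ has a simple pole at $0$ with residue $2$ and that
\begin{equation}\label{eq:strip}
G(s)=\int_0^\infty z^{s-1}\psi(z)\,dz\qquad(-2<\re s<0).
\end{equation}

\begin{lemma}\label{lem:real}
The function $G$ has exactly one real zero $-\theta$ in $(-2,0)$. This zero is simple, and $0<\theta<1/d$. In particular, $\theta$ is the unique solution of \eqref{eq:theta} in $(0,1)$.
\end{lemma}

\begin{proof}
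We have $\psi'(z)=e^{-(d-1)z}(\chi(z)-(d-1))$, where
\[\chi(z)=e^{(d-2)z}F(z)^{d-1}\left((d-1)(1+z)-z^2/2\right).\]
On $[0,\infty)$, the function $\chi$ is positive on a bounded initial interval and nonpositive afterward. Each factor is log-concave on that interval; for $F$, note that $FF''-F'^2=-z-z^2/2$. Also, $\chi(0)=d-1$ and $\chi'(0)>0$. So $\psi$ first increases from $0$ and then decreases to $-2$. Hence there is $z_0>0$ such that $\psi>0$ on $(0,z_0)$ and $\psi<0$ on $(z_0,\infty)$. By \eqref{eq:strip},
\[\frac d{ds}\left(z_0^{-s}G(s)\right)=\int_0^\infty\log(z/z_0)\,(z/z_0)^s\,\psi(z)\,\frac{dz}z<0\qquad(-2<s<0).\]
Thus $G$ has at most one zero in $(-2,0)$, and any such zero is simple.

It remains to find a zero of $D$ in $(-1/d,0)$. For $d=2$, we have $4D(s)=(s^2+5s+2)(s^2+5s+4)$, which vanishes at $(\sqrt{17}-5)/2>-1/2$. Let $d\geq3$. The first coefficients of $F^d$ are $c_0=1$, $c_1=d$, $c_2=d^2/2$, and $c_3=(d^3-d)/6$, and $(-1/d)_j<0$ for all $j\geq1$. Therefore
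\[D(-1/d)\leq(d-1)^{1/d}-\frac{d-1}2-\frac{d^2-1}6\left(1-\frac1d\right)\left(2-\frac1d\right)<2-1-1=0,\]
whereas $D(0)=2$.
\end{proof}

Complex zeros with the same real part could produce oscillations in the law of $H$. A positivity property of $P$ rules them out.

\begin{lemma}\label{lem:complex}
The only zero of $G$ on the line $\re s=-\theta$ is $-\theta$.
\end{lemma}

\begin{proof}
For indeterminates $z$ and $w$, we have
\[4F(z)F(w)=(zw)^2+2zw(z+w)+2(z+w)^2+4(z+w)+4.\]
Hence $F(z)^dF(w)^d=\sum_{n,r}\beta_{n,r}(zw)^n(z+w)^r$ with all $\beta_{n,r}\geq0$ and $\beta_{2d,0}>0$. Apply the linear map that sends $z^jw^k$ to $(s)_j(\bar s)_k$, where $s=-\theta+it$. By the Vandermonde identity for rising factorials, we obtain
\[|P(s)|^2=\sum_{n,r}\beta_{n,r}\,|(s)_n|^2\,(2n-2\theta)_r.\]
The terms with $n=0$ do not depend on $t$. For $n\geq1$, we have $(2n-2\theta)_r>0$, and $|(s)_n|^2$ is strictly increasing in $|t|$. So for $t\neq0$,
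\[|P(s)|>|P(-\theta)|=(d-1)^\theta=|(d-1)^{-s}|,\]
and therefore $D(s)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transcendental}]
The Gelfond--Schneider Theorem \cite[Chapter~10]{Niven} states that $a^b$ is transcendental whenever $a\notin\{0,1\}$ is algebraic and $b$ is algebraic and irrational. Let $d\geq3$, and suppose $\theta$ is algebraic. Then $(d-1)^\theta=-P(-\theta)$ is algebraic, so $\theta$ is rational, and hence so is $(d-1)^\theta$. If $b$ is the denominator of $\theta$ in lowest terms, then $d-1$ must be a perfect $b$-th power, so $d-1\geq2^b$. But $b>d$ because $\theta<1/d$. This contradiction shows that $\theta$, $\gamma$, and $\delta$ are transcendental.

For the asymptotic formula, rewrite \eqref{eq:theta} as
\[\theta\sum_{j=1}^{2d}c_j(1-\theta)_{j-1}=1+(d-1)^\theta.\]
Since $\theta<1/d$, the right-hand side tends to $2$ as $d\to\infty$, and $(1-\theta)_{j-1}/(j-1)!\to1$ uniformly in $j\leq2d$. Now $c_{2d-k}=2^{-d}b_k$, where $b_k=[y^k](1+2y+2y^2)^d$. Thus
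\[\sum_{j=1}^{2d}c_j(j-1)!=\frac{(2d-1)!}{2^d}\sum_{k=0}^{2d-1}\frac{b_k}{(2d-1)(2d-2)\cdots(2d-k)}.\]
For fixed $k$, the $k$-th summand on the right tends to $1/k!$. It is at most $4^k/k!$, because $b_k\leq(2d)^k/k!$ and the denominator is at least $((2d-1)/e)^k$. So the sum tends to $e$, and $\theta\sim2^{d+1}/(e\,(2d-1)!)$.
\end{proof}

\begin{remark}
Without its exponential term, equation \eqref{eq:theta} for $d=2$ has the roots $\frac12\big(5\pm\sqrt{13\pm4\sqrt5}\big)$. These are the exponents in Dalang and Mountford's gambler's ruin formula for planar additive Brownian motion \cite{DM}. The exponential term comes from valleys nested inside peaks and vice versa.
\end{remark}

\section{Ranks}\label{sec:ranks}

We now extract the asymptotics of $p(h)$ from Theorem~\ref{thm:identity}. For $\lambda\in[0,1]$ and $z\geq0$, put $\eta=(1-e^{-\lambda})/\lambda$ (with $\eta=1$ at $\lambda=0$) and
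\[\Phi(\lambda,z)=e^{-z}\left(1+\frac{2\eta z+\eta^2z^2}{1+e^{-\lambda}}\right)^d+e^{-\lambda-(d-1)z}-\frac4{1+e^\lambda}.\]
With $q=e^{-\lambda}$, Theorem~\ref{thm:identity} says that
\begin{equation}\label{eq:Phi}
\EE\,\Phi(\lambda,\lambda H)=0\qquad(0<\lambda\leq1).
\end{equation}

The function $\Phi$ is smooth, and it and each of its partial derivatives are bounded. Direct computation gives
\[\Phi(0,z)=\psi(z),\qquad\Phi(\lambda,0)=\frac{(1-q)^2}{1+q},\qquad\partial_z\Phi(\lambda,0)=(d-1)\lambda+O(\lambda^2).\]
Hence
\[\Phi(\lambda,z)=\tfrac12\lambda^2+(d-1)\lambda z+(d-1)^2z^2+O((\lambda+z)^3)\]
near the origin. It follows that there are constants $C$ and $z_1\in(0,1]$ such that, whenever $0<\lambda\leq\min\{1,z\}$,
\begin{gather}
|\Phi(\lambda,z)|\leq C\min\{1,z^2\},\qquad\Phi(\lambda,z)\geq z^2/2\ \text{ if }z\leq z_1,\label{eq:bounds}\\
|\Phi(\lambda,z)-\psi(z)|\leq C\lambda\min\{1,z\}.\label{eq:error}
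\end{gather}

We start with a crude lower bound on the tail of $H$.

\begin{lemma}\label{lem:moment}
There is some $a<2$ such that $\EE H^a=\infty$.
\end{lemma}

\begin{proof}
For $0<a<2$ and $m\geq1$, substituting $z=\lambda m$ and using \eqref{eq:bounds} gives
\[\int_0^1\lambda^{-1-a}\Phi(\lambda,\lambda m)\,d\lambda\geq m^a\left(\frac{z_1^{2-a}}{2(2-a)}-\frac{Cz_1^{-a}}a\right).\]
Fix $a$ so close to $2$ that the right-hand side is positive. By \eqref{eq:bounds} again, the integral of the absolute value is at most a constant times $m^a$. If $\EE H^a$ were finite, then Fubini's Theorem would give $\int_0^1\lambda^{-1-a}\,\EE\,\Phi(\lambda,\lambda H)\,d\lambda>0$, contrary to \eqref{eq:Phi}.
\end{proof}

We need two classical results about a Dirichlet series $\sum_ma_mm^{-s}$ with nonnegative coefficients (see \cite[Sections~1.2 and~8.3]{MV}). Landau's Theorem says that if the abscissa of convergence is finite, then it is a singularity of the sum. The Wiener--Ikehara Theorem says that if the series converges for $\re s>1$ and its sum minus $\kappa/(s-1)$ extends continuously to $\re s\geq1$, then $\sum_{m\leq x}a_m=(\kappa+o(1))x$.

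\begin{proposition}\label{prop:tail}
There is a constant $\kappa>0$ such that $\sum_{m\leq x}p(m)m^{1+\theta}\sim\kappa x$. Consequently, $\PP(H>x)\sim(\kappa/\theta)x^{-\theta}$.
\end{proposition}

\begin{proof}
Let $Z(s)=\sum_mp(m)m^{-s}$. For $\re s>0$, we have
\begin{equation}\label{eq:mellin}
G(s)Z(s)=\int_0^\infty\lambda^{s-1}\,\EE g(\lambda H)\,d\lambda=\frac2s+\int_0^1\lambda^{s-1}\,\EE\psi(\lambda H)\,d\lambda+\int_1^\infty\lambda^{s-1}\,\EE g(\lambda H)\,d\lambda.
\end{equation}
The last integral is an entire function of $s$. If $a\in[0,1]$ and $\EE H^a<\infty$, then \eqref{eq:Phi} and \eqref{eq:error} give
\[|\EE\psi(\lambda H)|\leq C\lambda\,\EE\min\{1,\lambda H\}\leq C\lambda^{1+a}\,\EE H^a.\]
In that case, the integral over $[0,1]$ is holomorphic for $\re s>-1-a$, and \eqref{eq:mellin} continues $Z$ meromorphically to this half-plane. The poles at $s=0$ cancel, so $Z$ can have poles there only at zeros of $G$.

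Taking $a=0$, we see from Lemma~\ref{lem:real} that $Z$ is regular at every real $s>-1$, except possibly for a simple pole at $-\theta$. Suppose there is no pole at $-\theta$. Landau's Theorem then gives $\EE H^a<\infty$ for all $a<1$, so $Z$ continues to $\re s>-2$. By Lemma~\ref{lem:real}, it is regular at every real $s>-2$. A second use of Landau's Theorem gives $\EE H^a<\infty$ for all $a<2$, which contradicts Lemma~\ref{lem:moment}.

So $Z$ has a simple pole at $-\theta$, and by Landau's Theorem its series converges for $\re s>-\theta$. The residue $\kappa$ is positive because the coefficients are nonnegative. By Lemma~\ref{lem:complex}, there is no other pole on the line $\re s=-\theta$. The Wiener--Ikehara Theorem, applied to $Z(s-1-\theta)$, gives the first statement. The second follows by partial summation.
\end{proof}

To pass from averages to individual values of $p(h)$, we return to the recursion.

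\begin{lemma}\label{lem:kernel}
There is a Lipschitz function $k$ on $[0,1]$ such that, uniformly for $1\leq m<h$,
\[h\,Q(m,h)=k(m/h)+O(1/h)\qquad\text{and}\qquad h\,u(h)=k(0)+O(1/h).\]
\end{lemma}

\begin{proof}
Put $\rho(y)=2y(1-y)$ and $x=m/h$. Directly from the definitions,
\begin{align*}
[q^0]V_{m,m}\omega_h&=x^2+O(h^{-1}),\\
[q^v]V_{m,m}\omega_h&=h^{-1}\rho(x+v/h)+O(h^{-2})&&(1\leq v\leq h-m),\\
[q^v]V_{0,r}\,\omega_h&=h^{-1}\rho(v/h)+O(h^{-2})&&(0\leq v<h,\ r\in\{0,1\}).
\end{align*}
Let $I_j(x,t)$ be the $j$-fold convolution on $[0,\infty)$ of $y\mapsto\rho(x+y)$, evaluated at $t$. This is a polynomial in $x$ and $t$, and it vanishes at $t=0$ when $j\geq2$.

Expand the coefficients in Proposition~\ref{prop:recursion} as sums over $(v_1,\ldots,v_d)$. In the sum involving $V_{m,m}$, group the terms by the number $j\geq1$ of nonzero $v_i$. After multiplication by $h$, each sum is, up to an error $O(1/h)$, a Riemann sum of mesh $1/h$ for a polynomial on a bounded simplex. This gives the first estimate with
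\[k(x)=\sum_{j=1}^d\binom djx^{2(d-j)}I_j(x,1-x)+I_d\big(0,\max\{1-(d-1)x,0\}\big).\]
It also gives $h\,u(h)=2I_d(0,1)+O(1/h)$, and $2I_d(0,1)=k(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $Q(h,h)=1$, Proposition~\ref{prop:recursion} and Lemma~\ref{lem:kernel} give
\begin{align*}
h\,p(h)&=k(0)-\EE\left[k(H/h)\mathbf 1_{H<h}\right]+O(1/h)\\
&=k(1)\,\PP(H\geq h)-\int_0^1k'(x)\,\PP(H>xh)\,dx+O(1/h).
\end{align*}
Multiply by $h^\theta$. By Proposition~\ref{prop:tail}, we have $h^\theta\PP(H>xh)\lesssim x^{-\theta}$, which is integrable because $\theta<1$. Dominated convergence shows that $h^{1+\theta}p(h)$ has a limit. This limit equals the Ces\`aro limit, which is $\kappa$.

We turn to areas. The sum of $2^{-\text{length}}$ over all shapes of up-excursions of height $h$ is $\frac12\big(\frac1h-\frac1{h+1}\big)=\frac1{2h(h+1)}$. Consider a $d$-tuple of such shapes whose surface has $N_1$ facets normal to $e_1$. Exactly $N_1$ translates of this surface contain $f_0$. Each of them occurs as a peak with this tuple of shapes with probability $2^{-\text{total length}}$, and likewise for valleys. By symmetry among the coordinates, we may replace $N_1$ with $\area/d$ when we sum over tuples. Writing $\EE_h$ for expectation over a typical surface of rank $h$, we obtain
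\begin{equation}\label{eq:bias}
\PP(H=h,\ \area(\Sigma_0)\leq t)=\frac2d\,(2h(h+1))^{-d}\;\EE_h\left[\area\cdot\mathbf 1_{\area\leq t}\right]
\end{equation}
for all $t\leq\infty$. Taking $t=\infty$ gives
\[A(h)=\frac d2(2h(h+1))^dp(h)\sim d\,2^{d-1}\kappa\,h^{2d-1-\theta},\]
and $2d-1-\theta=2\delta$.
\end{proof}

\section{Diameters and areas}\label{sec:sizes}

It remains to transfer our estimates from ranks to diameters and areas. Write $B_0=\prod_i[a_i,b_i]$, and note that $a_i\leq0<b_i$.

\begin{proposition}\label{prop:diameter}
For $n,h\geq1$, we have $\PP(\diam(\Sigma_0)>n)\asymp n^{-\gamma}$ and
\begin{equation}\label{eq:thin}
\PP(H>h,\ \diam(\Sigma_0)\leq n)\lesssim n^{1-\gamma}h^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $B_0$ is the smallest block enclosing $f_0$, we have $b_i\leq t$ if and only if $f_0$ is enclosed by some block whose $i$-th interval ends at or before $t$. So $b_i$ is a stopping time for the walk $(X_i(t))_{t\geq0}$ in the filtration that also contains all other increments from the start. The same holds for $-a_i$ and the walk $(X_i(-t))_{t\geq0}$.

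Let $m=\lceil\sqrt n\,\rceil$, and let $\tau$ be the minimum of $b_i$ and the first time $t\geq0$ at which $|X_i(t)|=m$. We have $|X_i|\leq H$ on $[a_i,b_i]$. By optional stopping and Proposition~\ref{prop:tail},
\[\EE\tau=\EE X_i(\tau)^2\leq\EE\min\{H,m\}^2\lesssim m^{2-\theta}.\]
Hence
\[\PP(b_i>n)\leq\PP(H\geq m)+\EE\tau/n\lesssim n^{-\gamma}.\]
The same bound holds for $-a_i$, which proves the upper bound for the diameter.

On the event in \eqref{eq:thin}, we have $b_1,-a_1\leq n+1$, and $|X_1|$ exceeds $h/2$ somewhere on $[a_1,b_1]$. By Doob's inequality for the two stopped walks, the probability is at most
\[\frac4{h^2}\big(\EE\min\{b_1,\lfloor n\rfloor+1\}+\EE\min\{-a_1,\lfloor n\rfloor+1\}\big)\lesssim n^{1-\gamma}h^{-2}.\]

Finally, take $h=L\sqrt n$ with $L\geq1$. There are constants $c,C'>0$ such that
\[\PP(\diam(\Sigma_0)>n)\geq\PP(H>h)-\PP(H>h,\ \diam(\Sigma_0)\leq n)\geq(cL^{-\theta}-C'L^{-2})\,n^{-\gamma}.\]
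Since $\theta<2$, a large fixed $L$ gives the lower bound.
\end{proof}

For areas, we adapt a standard two-point estimate from percolation theory.

\begin{lemma}\label{lem:two-point}
Let $f$ be the facet between the cells $x$ and $x+e_j$, and put $r=\min_i|x_i|$ and $R=\max_i|x_i|$. Then
\[\PP(f\in\Sigma_0)\lesssim(1+r)^{-\theta}(1+R)^{-1/2}.\]
\end{lemma}

\begin{proof}
If $f\in\Sigma_0$, then $f$ and $f_0$ have the same level, so $|S(x)|\leq1$. This has probability $O((1+R)^{-1/2})$, which suffices when $r<4$.

Otherwise, put $t=\lfloor r/4\rfloor$. If $f\in\Sigma_0$, then $B_0$ contains both $0$ and $x$. So no block inside $[-t,t]^d$ encloses $f_0$, and no block inside $x+[-t,t]^d$ encloses $f$. By Proposition~\ref{prop:diameter} and the symmetries of the model, each of these two events has probability $O(t^{-\gamma})$. They depend on disjoint sets of increments, so they are independent.

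In a coordinate $i$ with $|x_i|=R$, at least $R/2$ of the increments between $0$ and $x_i$ are used by neither event. Given all other increments, the probability that $|S(x)|\leq1$ is therefore $O(R^{-1/2})$. Multiplying the three bounds proves the lemma, since $2\gamma=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Theorem~\ref{thm:identity}, Lemma~\ref{lem:real}, and Proposition~\ref{prop:diameter}, only the estimate for areas remains.

Since $\theta<1$, the sum of $(1+\min_i|x_i|)^{-\theta}$ over the cells with $\max_i|x_i|=R$ is $O((1+R)^{d-1-\theta})$. So Lemma~\ref{lem:two-point} gives
\[\EE\left[\area(\Sigma_0)\mathbf 1_{\diam(\Sigma_0)\leq N}\right]\lesssim N^{d-1/2-\theta}=N^{\delta-\gamma}\qquad(N\geq1).\]
Taking $N=n^{1/\delta}$ and using Markov's inequality, we get
\[\PP(\area(\Sigma_0)>n)\lesssim N^{-\gamma}+N^{\delta-\gamma}/n=2n^{-\gamma/\delta}.\]

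In the other direction, \eqref{eq:bias} shows that for every $\varepsilon>0$,
\begin{equation}\label{eq:small}
\PP(H=h,\ \area(\Sigma_0)\leq\varepsilon A(h))\leq\varepsilon\,p(h).
\end{equation}
By Theorem~\ref{thm:sharp}, there is a constant $L$ such that $A(h)\geq2n$ whenever $h>Ln^{1/(2\delta)}$. Taking $\varepsilon=1/2$ in \eqref{eq:small} and summing over these $h$, we find that
\[\PP(\area(\Sigma_0)>n)\geq\tfrac12\,\PP\big(H>Ln^{1/(2\delta)}\big)\gtrsim n^{-\gamma/\delta}.\qedhere\]
\end{proof}

These estimates justify calling $\delta_d$ the dimension of a large surface.

\begin{corollary}\label{cor:dimension}
For every $\varepsilon>0$, there is a constant $L$ such that the following holds for all $h\geq1$. Conditionally on $H>h$, with probability at least $1-\varepsilon$, both $\diam(\Sigma_0)/h^2$ and $\area(\Sigma_0)/h^{2\delta_d}$ lie in $[1/L,L]$.
\end{corollary}

\begin{proof}
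We have $\PP(H>h)\asymp h^{-2\gamma}$. The upper bounds follow from Theorem~\ref{thm:main}, and the lower bounds follow from \eqref{eq:thin} and \eqref{eq:small}.
\end{proof}

\section{Open Problems}\label{sec:open}

We close with some questions that our methods leave unanswered.

\subsection{Scaling limits}
The height function rescales to the sum of $d$ independent Brownian motions, each with its own time parameter. For $d\geq3$, we expect large hitomezashi surfaces to converge to components of the level sets of this field, and we expect those components to have Hausdorff dimension $\delta_d$.

\subsection{Constants}
Theorem~\ref{thm:main} determines the tails of the diameter and the area only up to constant factors. Does $n^{\gamma_d}\PP(\diam(\Sigma_0)>n)$ converge when $d\geq3$? Is there a closed form for the constant $\kappa$ in Theorem~\ref{thm:sharp}?

\subsection{Other variations}
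\begin{itemize}
\item If each label is $0$ with a probability other than $1/2$, then the increments of the walks have alternating biases, and the proof of Theorem~\ref{thm:identity} no longer applies. Do the exponents stay the same for $d\geq3$?
\item For $d\geq3$, surfaces on different levels can touch. What are the components like if we also glue surfaces at these contacts?
\end{itemize}

\end{document}
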